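\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\TFF}{TFF}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}

\begin{document}

\title[Tight fusion frames without saturation]{A short proof of the combinatorial characterization of tight fusion frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Bownik, Luoto, and Richmond that a tight fusion frame with prescribed ranks exists if and only if a certain Littlewood-Richardson coefficient of rectangular partitions is nonzero. We use neither the solution of Horn's problem nor the saturation theorem. The coefficient is the dimension of a space of polynomials. In one direction, a point where such a polynomial has maximal modulus on a sphere is a tight fusion frame. In the other direction, a single dimension count shows that an explicit determinant does not vanish identically. The argument covers real and complex frames at once.
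\end{abstract}


\maketitle

\section{Introduction}\label{S1}

A {\it tight fusion frame} (TFF), a notion going back to Casazza and Kutyniok \cite{CK}, is a family of subspaces $W_1,\ldots,W_K$ of $\RR^N$ or $\CC^N$ whose orthogonal projections satisfy
\[
P_1+\ldots+P_K=\alpha\mathbf I.
\]
If $L_i=\dim W_i$ and $M=L_1+\ldots+L_K$, then comparing traces gives $\alpha=M/N$. The basic existence question is the following.

\begin{problem}\label{problem}
For which $N$ and $(L_1,\ldots,L_K)$ does $\RR^N$ contain a tight fusion frame with $\dim W_i=L_i$ for all $i$?
\end{problem}

The case of equal ranks was settled by Casazza, Fickus, Mixon, Wang, and Zhou \cite{CFMWZ}. Bownik, Luoto, and Richmond \cite[Theorem 4.3]{BLR} solved Problem \ref{problem} in general. They showed that such a frame exists precisely when the Schur function $s_{(M^N)}$ occurs in the product $s_{(N^{L_1})}\cdots s_{(N^{L_K})}$, where $(a^b)$ is the partition with $b$ parts equal to $a$. Their proof specializes the solution of Horn's problem, and so it rests on Klyachko's theorem \cite{Kly} and on the saturation theorem of Knutson and Tao \cite{KT}. It produces hermitian projections, and one more fact is needed to make them real, see \cite{Fu00}.

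Horn's problem has since been solved in other ways, and each solution gives another proof of the characterization. Belkale \cite{Bel} argues by induction in Schubert calculus. Moitra, Postnikov, and Woodruff \cite{MPW} recently gave an elementary proof that spectra of hermitian triples correspond to honeycombs, by checking four axioms for both, and they shortened the honeycomb proof of saturation. The closest approach to ours is that of Derksen and Weyman \cite{DW} and of Crawley-Boevey and Geiss \cite{CBG} through quivers. It relies on King's stability criterion \cite{King} and on Schofield's recursive computation of the extensions between general representations \cite{Sch92}.

In this paper we show that Problem \ref{problem} is easier than Horn's problem, because the width of the rectangles $(N^{L_i})$ equals the dimension of the space. For this width the dimension count which begins Schofield's recursion already finishes the proof. The inequality that it requires, Lemma \ref{est}, follows from $\sum P_i=\alpha\mathbf I$ by two trace computations. Thus, we need no recursion, no Horn inequalities, no honeycombs, and no stability theory. Apart from linear algebra and basic properties of the dimension of a variety, we quote only the textbook description of polynomial representations of $\GL_n$, including the Cauchy formula.

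We have not found this shortcut in the literature, but its ingredients are known. The extremal argument in Theorem \ref{max} is a form of the idea of Kempf and Ness \cite{KN}. Our determinant is Schofield's semi-invariant \cite{Sch91} for the subspace quiver. Counting homomorphisms according to their ranks is the method of \cite{Sch92} and of the proof of Hirschowitz's lemma in \cite{RT}. Belmans et al.\ \cite{BDFHMT} use it to get nonzero determinants for sufficiently large multiples of a weight, whereas here no multiple may be taken. Of the two estimates behind Lemma \ref{est}, the first is the usual semistability inequality, which appears for fusion frames in the work of Needham and Shonkwiler \cite{NS}. The second combines the idea of Schofield's theorem on the canonical weight \cite[Theorem 6.1]{Sch92} with the fact that an irreducible TFF has only scalar endomorphisms, see Kruglyak, Nazarova, and Roiter \cite{KNR}.

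In Section \ref{S2} we interpret the Littlewood-Richardson coefficient in terms of invariant polynomials, and we obtain a real TFF from any nonzero invariant. In Section \ref{S3} we prove that the existence of a complex TFF forces our determinant to be nonzero. In Section \ref{S4} we deduce the characterization, Theorem \ref{main}, and its reformulation in terms of integer matrices.

\section{Basic results on invariant polynomials}\label{S2}

Throughout the paper we fix integers $N\ge1$ and $0\le L_1,\ldots,L_K\le N$, and we put $M=\sum_i L_i$ and $\alpha=M/N$. We assume that $M\ge1$, since the case $M=0$ is trivial. Matrices with no columns are allowed, and $\|\cdot\|$ is the Hilbert-Schmidt norm.

\begin{definition}
We write $\mathbf L=(L_1,\ldots,L_K)\in\TFF(\alpha,N)$ if there are orthogonal projections $P_i$ on $\RR^N$ of ranks $L_i$ whose sum is $\alpha\mathbf I$. The {\it Littlewood-Richardson coefficient}
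\[
c(\mathbf L)=c((N^{L_1}),\ldots,(N^{L_K});(M^N))
\]
is the coefficient of $s_{(M^N)}$ in the Schur expansion of $\prod_i s_{(N^{L_i})}$.
\end{definition}

\begin{definition}
Let $V=(V_1,\ldots,V_K)$, where $V_i\in\CC^{N\times L_i}$. A complex polynomial $f$ in the entries of $V$ is an {\it invariant} if
\begin{equation}\label{inv}
f(gV_1h_1,\ldots,gV_Kh_K)=(\det g)^M\prod_{i=1}^K(\det h_i)^N\, f(V)
\end{equation}
for all $g\in\GL_N(\CC)$ and $h_i\in\GL_{L_i}(\CC)$.
\end{definition}

We recall the following classical facts, see \cite[\S\S8.2--8.3]{Fu97}. Polynomial representations of $\GL_n(\CC)$ are completely reducible. The irreducible ones $E_n^\lambda$ are indexed by partitions $\lambda$ with at most $n$ parts, the character of $E_n^\lambda$ is $s_\lambda(x_1,\ldots,x_n)$, and $E_n^{(d^n)}=\det^d$. The Cauchy formula states that under the action $f(X)\mapsto f(g^TXh)$ of $\GL_n(\CC)\times\GL_l(\CC)$ the polynomials on $\CC^{n\times l}$ decompose as $\bigoplus_\lambda E_n^\lambda\otimes E_l^\lambda$, where $\lambda$ runs over partitions with at most $\min(n,l)$ parts.

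\begin{lemma}\label{cauchy}
The space of invariants has dimension $c(\mathbf L)$.
\end{lemma}

\begin{proof}
By the Cauchy formula, the polynomials in $V_i$ on which every $h_i$ acts by $(\det h_i)^N$ form the representation $E_N^{(N^{L_i})}$ of $\GL_N(\CC)$. Hence, the invariants are the vectors of $\bigotimes_i E_N^{(N^{L_i})}$ on which every $g$ acts by $(\det g)^M$. The dimension of this space is the multiplicity of $E_N^{(M^N)}$ in the tensor product. Taking characters, this is $c(\mathbf L)$.
\end{proof}

\begin{theorem}\label{max}
If there is a nonzero invariant $f$, then $\mathbf L\in\TFF(\alpha,N)$.
\end{theorem}

\begin{proof}
Taking $g$ scalar in \eqref{inv}, we see that $f$ is homogeneous of degree $MN$. Let $V$ maximize $|f|$ among tuples of {\it real} matrices with $\sum_i\|V_i\|^2=M$. A nonzero polynomial cannot vanish at all real points, so $f(V)\ne0$. By homogeneity, every real tuple $V'$ satisfies
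\[
|f(V')|\le\bigg(\frac1M\sum_i\|V_i'\|^2\bigg)^{MN/2}|f(V)|.
\]
Take $V_i'=e^{tA}V_ie^{tB_i}$, where $A$ and $B_i$ are real square matrices and $t\in\RR$. By \eqref{inv},
\[
t\bigg(M\tr A+N\sum_i\tr B_i\bigg)\le\frac{MN}2\log\bigg(\frac1M\sum_i\|e^{tA}V_ie^{tB_i}\|^2\bigg).
\]
Equality holds at $t=0$, so both sides have the same derivative there:
\[
M\tr A+N\sum_i\tr B_i=N\sum_i\big(\tr(AV_iV_i^T)+\tr(B_iV_i^TV_i)\big).
\]
Since $A$ and $B_i$ are arbitrary, $V_i^TV_i=\mathbf I$ and $\sum_iV_iV_i^T=\alpha\mathbf I$. Thus, $P_i=V_iV_i^T$ are the required projections.
\end{proof}

\section{Estimates on ranks and a nonzero determinant}\label{S3}

In this section we construct the polynomial needed for the converse. In order to handle the irreducible pieces of a TFF, we keep $N$, $M$, and $\alpha$ fixed, but we work in any dimension $1\le n\le N$ with integers $l_1,\ldots,l_K\ge0$ such that $\sum_i l_i=\alpha n$. Given matrices $V_i\in\CC^{n\times l_i}$ and $Y_i\in\CC^{N\times M}$, consider the linear map
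\begin{equation}\label{map}
\CC^{M\times n}\to\bigoplus_{i=1}^K\CC^{N\times l_i},\qquad X\mapsto(Y_1XV_1,\ldots,Y_KXV_K).
\end{equation}
Both spaces have dimension $Mn=N\alpha n$. Let $D(V,Y)$ be the determinant of this map in the standard bases. It is a polynomial in the entries of $V=(V_i)$ and $Y=(Y_i)$.

\begin{theorem}\label{det}
Suppose that $n\le N$ and that $P_1,\ldots,P_K$ are orthogonal projections on $\CC^n$ of ranks $l_1,\ldots,l_K$ with $\sum_iP_i=\alpha\mathbf I$. Then, the polynomial $D$ is nonzero.
\end{theorem}

We call the family $(P_i)$ {\it irreducible} if its only common invariant subspaces are $\{0\}$ and $\CC^n$. The proof of Theorem \ref{det} rests on the following estimate.

\begin{lemma}\label{est}
Let $(P_i)$ be an irreducible family as in Theorem \ref{det}. If $Q$ is an orthogonal projection on $\CC^n$ of rank $r$, and $r_i\ge\rank(QP_i)$ for all $i$, then
\begin{equation}\label{key}
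\sum_{i=1}^K\big((r-r_i)(l_i-r_i)+Nr_i\big)\ge r(M+n-r).
\end{equation}
\end{lemma}

\begin{proof}
Let $S=\ker Q$ and $s=\dim S=n-r$. The $i$th summand in \eqref{key} equals
\begin{equation}\label{split}
rl_i+(N-n)r_i+r_i(s-l_i+r_i),
\end{equation}
while the right hand side equals $r\alpha n+(N-n)\alpha r+rs$. Since $\sum_il_i=\alpha n$ and $n\le N$, it suffices to show that
\begin{equation}\label{two}
\sum_ir_i\ge\alpha r\qquad\text{and}\qquad\sum_ir_i(s-l_i+r_i)\ge rs.
\end{equation}
The operator $QP_iQ$ has rank at most $r_i$ and eigenvalues in $[0,1]$. Hence, $\sum_ir_i\ge\sum_i\tr(QP_iQ)=\alpha r$, which is the first estimate.

For the second, let $W_i$ be the range of $P_i$ and let $S_i=S\cap W_i$, so that $\dim S_i\ge l_i-r_i$. Consider the natural map
\[
\Hom(\CC^n/S,\,S)\to\bigoplus_i\Hom(W_i/S_i,\,S/S_i).
\]
Its domain has dimension $rs$ and its target has dimension at most $\sum_ir_i(s-l_i+r_i)$, so it remains to show that it is injective. An element of its kernel is an operator $T$ on $\CC^n$ with $T^2=0$ and $TW_i\subseteq W_i$ for all $i$. Thus, $TP_i=P_iTP_i$, and
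\[
\|P_iT-TP_i\|^2=\|P_iT(\mathbf I-P_i)\|^2=\|P_iT\|^2-\|TP_i\|^2.
\]
Summing over $i$, the right hand side gives $\alpha\|T\|^2-\alpha\|T\|^2=0$. Hence, $T$ commutes with every $P_i$, and $\ker T$ is a common invariant subspace. It is nonzero because $T^2=0$. By irreducibility, $T=0$.
\end{proof}

The two sides of \eqref{key} count conditions and parameters, respectively. To see this, recall that the $a\times b$ matrices of rank $r$ form a variety of dimension $r(a+b-r)$, that is, of codimension $(a-r)(b-r)$.

\begin{proof}[Proof of Theorem \ref{det}]
Assume first that $(P_i)$ is irreducible. Let $\Omega$ be the vector space of all pairs $(V,Y)$. By a {\it solution} for $(V,Y)$ we mean a nonzero $X$ in the kernel of \eqref{map}. Its {\it type} is the tuple $(r,r_1,\ldots,r_K)$, where $r=\rank X$ and $r_i=\rank(XV_i)$.

Fix a type. We count the dimension of the variety of triples $(X,V,Y)$ in which $X$ is a solution of this type for $(V,Y)$, taken up to a scalar multiple.
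\begin{itemize}
\item The matrix $X$, up to a scalar, varies in dimension $r(M+n-r)-1$.
\item Given $X$, the linear map $V_i\mapsto XV_i$ has image $\Hom(\CC^{l_i},X\CC^n)\cong\CC^{r\times l_i}$. Hence, the condition $\rank(XV_i)=r_i$ on $V_i$ has codimension $(r-r_i)(l_i-r_i)$.
\item Given $X$ and $V_i$, the equation $Y_iXV_i=0$ imposes $r_i$ independent linear conditions on each of the $N$ rows of $Y_i$.
\end{itemize}
If the type satisfies \eqref{key}, then this variety has dimension at most $\dim\Omega-1$, so its projection to $\Omega$ lies in a proper algebraic subset. There are finitely many types. Therefore, the pairs $(V,Y)$ having a solution whose type satisfies \eqref{key} form a nowhere dense set $Z\subset\Omega$.

Suppose that $D\equiv0$, so that every pair has a solution. Write $P_i=U_iU_i^*$, where $U_i\in\CC^{n\times l_i}$ has orthonormal columns. Choose pairs $(V^k,Y^k)\notin Z$ with $V^k\to(U_1,\ldots,U_K)$ as $k\to\infty$. Let $X^k$ be a solution for $(V^k,Y^k)$, and let $Q^k$ be the orthogonal projection with the same kernel as $X^k$. Passing to a subsequence, we may assume that all $X^k$ have the same type $(r,r_1,\ldots,r_K)$ and that $Q^k$ converges to an orthogonal projection $Q$ of rank $r$. Since $\rank(Q^kV_i^k)=r_i$ and rank cannot increase in the limit,
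\[
\rank(QP_i)=\rank(QU_i)\le r_i.
\]
By Lemma \ref{est} the type satisfies \eqref{key}. Thus, $(V^k,Y^k)\in Z$, which is a contradiction.

In general, since the $P_i$ are self-adjoint, $\CC^n$ is an orthogonal sum of minimal nonzero common invariant subspaces $H_1,\ldots,H_p$. On each $H_a$ the $P_i$ restrict to an irreducible family with the same sum $\alpha\mathbf I$. Hence, the determinant $D_a$ associated with its dimension and ranks is a nonzero polynomial. Take $V_i=V_i^{(1)}\oplus\ldots\oplus V_i^{(p)}$ block diagonal, with blocks of the corresponding sizes, and split $X$ into $p$ blocks of columns. Then, \eqref{map} splits as a direct sum and
\[
D(V,Y)=\pm\prod_{a=1}^pD_a(V^{(a)},Y).
\]
A product of nonzero polynomials is nonzero, which proves the theorem.
\end{proof}

\begin{remark}
The hypothesis $n\le N$ enters only through the sign of the middle term in \eqref{split}. This is where the width of the rectangles $(N^{L_i})$ is used, and it is the reason why our argument does not prove the general saturation theorem.
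\end{remark}

\section{The characterization of TFF sequences}\label{S4}

In this section we put the two halves together. The equivalence of (1) and (3) below is \cite[Theorem 4.3]{BLR}.

\begin{theorem}\label{main}
Let $N\ge1$ and $0\le L_1,\ldots,L_K\le N$ be integers, and put $M=\sum_iL_i$ and $\alpha=M/N$. Then, these three conditions are equivalent:
\begin{enumerate}
\item $(L_1,\ldots,L_K)\in\TFF(\alpha,N)$,
\item there are orthogonal projections on $\CC^N$ of ranks $L_1,\ldots,L_K$ with sum $\alpha\mathbf I$,
\item $c((N^{L_1}),\ldots,(N^{L_K});(M^N))\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly, (1) implies (2). By Lemma \ref{cauchy} and Theorem \ref{max}, (3) implies (1).

Suppose that (2) holds. By Theorem \ref{det} with $n=N$ and $l_i=L_i$, we can fix $Y$ so that $f(V)=D(V,Y)$ is a nonzero polynomial. Replacing each $V_i$ by $gV_ih_i$ has two effects on the map \eqref{map}. It is preceded by right multiplication by $g$ on $\CC^{M\times N}$, which has determinant $(\det g)^M$. It is followed by right multiplication by $h_i$ on each $\CC^{N\times L_i}$, which has determinant $(\det h_i)^N$. Hence, $f$ is an invariant, and Lemma \ref{cauchy} gives (3).
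\end{proof}

For completeness we also derive the explicit form of the criterion \cite[Corollary 4.4]{BLR}. As in \cite{BLR}, it is a transcription of the Littlewood-Richardson rule \cite[Chapter 5]{Fu97}. This rule says that the coefficient of $s_\nu$ in $s_\mu s_\lambda$ counts the semistandard tableaux of shape $\nu/\mu$ and content $\lambda$ with the following {\it lattice property} for every $j$: reading the rows from right to left, starting at the top, one has at each moment seen at least as many entries $j$ as entries $j+1$.

\begin{corollary}\label{matrices}
Divide $1,\ldots,M$ into consecutive blocks of lengths $L_1,\ldots,L_K$. Then, $c(\mathbf L)$ is the number of $N\times M$ matrices $A$ of nonnegative integers such that:
\begin{enumerate}[(i)]
\item every row has sum $M$ and every column has sum $N$,
\item $\sum_{j\le m+1}A[i+1,j]\le\sum_{j\le m}A[i,j]$ for $1\le i<N$ and $0\le m<M$,
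\item $\sum_{i\le m+1}A[i,j+1]\le\sum_{i\le m}A[i,j]$ for $0\le m<N$, whenever $j$ and $j+1$ lie in the same block.
\end{enumerate}
In particular, $\mathbf L\in\TFF(\alpha,N)$ if and only if such a matrix exists.
\end{corollary}

\begin{proof}
By repeated use of the rule, $c(\mathbf L)$ counts chains $\emptyset=\mu^0\subseteq\ldots\subseteq\mu^K=(M^N)$ together with a tableau as above of shape $\mu^k/\mu^{k-1}$ and content $(N^{L_k})$ for each $k$. Add $L_1+\ldots+L_{k-1}$ to the entries of the $k$th tableau and take the union. This gives a bijection onto the semistandard tableaux of shape $(M^N)$ in which each of $1,\ldots,M$ occurs $N$ times and the lattice property holds for $j$ and $j+1$ in the same block.

A filling with weakly increasing rows is determined by the numbers $A[i,j]$ of entries $j$ in row $i$. In these terms, (i) prescribes the shape and the content, (ii) says that the columns increase strictly, and (iii) is the lattice property. The last assertion follows from Theorem \ref{main}.
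\end{proof}

\begin{example}
Let $N=2$ and $\mathbf L=(1,1,1)$, so that $V$ consists of three vectors $v_1,v_2,v_3\in\CC^2$. Let $Y_i:\CC^3\to\CC^2$ delete the $i$th coordinate. For $v_1=e_1$, $v_2=e_2$, and $v_3=ae_1+be_2$, the determinant of \eqref{map} is $\pm ab$. Hence, by \eqref{inv},
\[
D(V,Y)=\pm\det[v_1|v_2]\,\det[v_1|v_3]\,\det[v_2|v_3].
\]
By the proof of Theorem \ref{max}, its modulus on the real sphere $\sum_i\|v_i\|^2=3$ is largest at a unit norm tight frame, that is, at unit vectors spanning three lines at mutual angles of $60^\circ$. Here $c(\mathbf L)=1$, and the only matrix in Corollary \ref{matrices} is
\[
A=\left(\begin{array}{c|c|c}2&1&0\\0&1&2\end{array}\right).
\]
\end{example}

\end{document}
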